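# Charmless $B_s\to VS$ Decays without Scenarios: Limits from Spectral Positivity

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictions for $B_s\to VS$ decays, with $V$ a vector and $S$ a scalar meson, usually assume one of two quark-model scenarios for the scalar. We replace this assumption by inequalities that hold for any internal structure and any width. The equations of motion tie the first twist-2 Gegenbauer moment of a scalar to a quark-gluon current, whose correlator is positive and known at next-to-leading order. The standard inputs of both scenarios violate the resulting inequality, in the isovector channel by factors of 5.7 and 4.3, or 2.4 and 1.8 for extreme condensates. We also bound the third moment. At leading power and order $\alpha_s$ we then find $\mathcal B(B_s\to a_0(980)\phi)\le1.1\times10^{-7}$ and $\mathcal B(B_s\to a_0(1450)\phi)\le6.3\times10^{-8}$, together with limits relating the two $B_s\to a_0K^*$ rates. These limits also cover four-quark states, molecules and the nonresonant continuum. At the same order, the $CP$ asymmetries of $B_s\to a_0\phi$ are independent of the scalar wave function.

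## 1 Introduction

The quark content of the light scalar mesons remains unsettled, and studies of $B$ decays commonly adopt two scenarios [1]. In scenario I (S-I), $a_0(980)$ and $\kappa(800)$ are $q\bar q$ ground states, and $a_0(1450)$ and $K_0^*(1430)$ are their first excitations. In scenario II (S-II), the heavier mesons are the ground states and the lighter ones contain four quarks. Each scenario comes with its own decay constants and Gegenbauer moments [1–3].

Liu, Zou, Li, Liu and Wang [4] calculated the $B_s\to VS$ decays with these inputs in the perturbative QCD (PQCD) approach. They proposed to select a scenario through the $K_0^*(1430)K^*$ rates and the signs of several $CP$ asymmetries. They did not treat four-quark scalars, whose wave functions are unknown. Related work includes $B_s\to K_0^*(1430)V$ in QCD factorization [5], $B_s\to SP$ in PQCD [6], and new sum rules for the moments [7,8]. The original inputs were still in use in 2026 [9].

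The sum rules of Refs. [1,8] saturate a mixed correlator with one or two poles. Its spectral function has no definite sign, so the omitted states can shift the result in either direction. We use diagonal correlators instead, for which omitting states only weakens an inequality. This gives limits on $B_s\to VS$ rates without a scenario, and it tests the scenarios themselves.

Several ingredients are known:

- The operator identity of Sec. 2 is the scalar counterpart of relations for $K$ and $K^*$ due to Braun and Lenz [10] and Ball and Zwicky [11].
- The quark-gluon correlator was calculated for hybrid mesons [12–14].
- Positivity has long been used to bound quark masses [15].
- Diehl and Hiller [16] stressed that scalar emission is governed by order-$\alpha_s$ terms.

As far as we know, the inequalities for the scalar moments, their conflict with the scenarios, and the resulting limits on decays are new.

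Section 2 derives the exact relations. The correlators and decay amplitudes are calculated in Sec. 3. Section 4 contains the numerical results and their limitations, and Sec. 5 is a summary.

## 2 Formalism and Wave Function

We use the weak Hamiltonian in the convention of Ref. [4], where $C_2\simeq1$ multiplies the color-singlet tree operator. For a flavor-nonsinglet scalar state of mass $m_S$, let $\langle0|\bar q_2q_1|S\rangle=m_S\bar f_S$. Its twist-2 light-cone distribution amplitude (LCDA) is

$$
\Phi_S(x)=6x\bar x\Big[f_S+\sum_{n\ge1}g_nC_n^{3/2}(\xi)\Big],\qquad g_n=\bar f_SB_n, \tag{1}
$$

with $\bar x=1-x$ and $\xi=2x-1$. Let $\Delta_\mu=i\overrightarrow D_\mu-i\overleftarrow D_\mu$ and $z^2=0$. The couplings $g_n$ are matrix elements of local operators:

$$
\mathcal O_n=(iz\cdot\partial)^n\,\bar q_2\,{\not}z\,C_n^{3/2}\Big(\frac{z\cdot\Delta}{iz\cdot\partial}\Big)q_1,\qquad
\langle0|\mathcal O_n|S\rangle=N_ng_n(z\cdot p)^{n+1}, \tag{2}
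$$

where $N_1=9/5$ and $N_3=10/3$. This definition makes no reference to constituents. It also applies to a multihadron state with $J^P=0^+$, for which $g_n$ is complex. Below, $\sum_S$ includes the phase-space integral over such states.

As in Refs. [1–4], we keep $g_1$ and $g_3$. With the asymptotic twist-3 LCDAs of Ref. [4], every amplitude is then linear in three numbers:

$$
\mathcal A(B_s\to VS)=\bar f_S\mathcal A_0+g_1\mathcal A_1+g_3\mathcal A_3 . \tag{3}
$$

At fixed mass, a scenario is a choice of $(\bar f_S,g_1,g_3)$. Our task is to find which choices QCD permits.

Define

$$
T_{\mu\nu}=\bar q_2\gamma_\mu\Delta_\nu q_1,\qquad
J_\nu=i\bar q_2\gamma^\mu g_sG_{\mu\nu}q_1,\qquad [iD_\mu,iD_\nu]=ig_sG_{\mu\nu}.
$$

We use the Dirac equation, its square $(iD)^2q=(m^2-\tfrac12g_s\sigma G)q$, and $[\gamma_\nu,\sigma G]=4iG_{\nu\mu}\gamma^\mu$. They give

$$
\begin{aligned}
i\partial^\mu T_{\mu\nu}&=2J_\nu+(m_1-m_2)\,\bar q_2\Delta_\nu q_1,\\
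i\partial^\mu T_{\nu\mu}&=2J_\nu+(m_1^2-m_2^2)\,\bar q_2\gamma_\nu q_1,\\
T^\mu{}_\mu&=(m_1+m_2)\,\bar q_2q_1 .
\end{aligned} \tag{4}
$$

These nonsinglet relations have no anomaly. For massless quarks they have the same form in $d$ dimensions, so they hold for the $\overline{\rm MS}$ operators.

A scalar does not couple to the tensor current. The Gordon identity and the divergence of the vector current therefore imply

$$
\langle0|\bar q_2\Delta_\nu q_1|S\rangle=(m_1+m_2)f_Sp_\nu,\qquad f_S=(m_1-m_2)\bar f_S/m_S .
$$

Equation (2) and the trace relation fix

$$
\langle0|T_{\mu\nu}|S\rangle=\tfrac35g_1\big(p_\mu p_\nu-\tfrac14m_S^2g_{\mu\nu}\big)+\tfrac14(m_1+m_2)m_S\bar f_Sg_{\mu\nu}.
$$

Write $\langle0|J_\nu|S\rangle=h_Sp_\nu$ and add the first two lines of Eq. (4). The result is

$$
g_1=\frac{40}{9}\frac{h_S}{m_S^2}-\frac59\,\frac{m_1+m_2}{m_S}\,\bar f_S\Big[1-\frac{4(m_1-m_2)^2}{m_S^2}\Big]. \tag{5}
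$$

In the chiral limit, the first moment is thus entirely a quark-gluon matrix element.

To bound $h_S$, consider

$$
i\int d^4x\,e^{iqx}\langle0|TJ_\mu(x)J_\nu^\dagger(0)|0\rangle=(q_\mu q_\nu-q^2g_{\mu\nu})\Pi_v+q_\mu q_\nu\Pi_s . \tag{6}
$$

States of spin one and spin zero give the nonnegative densities $\rho_v(s)$ and $\rho_s(s)=\sum_S|h_S|^2\delta(s-m_S^2)$.

The functions free of kinematic singularities are $\Pi_v+\Pi_s$ and $q^2\Pi_v$. Hence $\Pi_v$ and $\Pi_s$ contain opposite poles $\pm c/q^2$ with unknown $c$, and their Borel transforms are

$$
\hat\Pi_s(M^2)=c+\int ds\,\rho_se^{-s/M^2},\qquad
\hat\Pi_v(M'^2)=-c+\int ds\,\rho_ve^{-s/M'^2}.
$$

The constant prevents a bound from $\hat\Pi_s$ alone. At a common renormalization scale, however, it cancels in the sum even when $M'\ne M$. For any set of scalar states we obtain

$$
\boxed{\,W_1\equiv\sum_S|h_S|^2e^{-m_S^2/M^2}\le R_1\equiv\hat\Pi_s(M^2)+\hat\Pi_v(M'^2)\,} \tag{7}
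$$

Choosing $M'<M$ removes most of the spin-one contribution without any model for it.

For the third moment we use the correlator of $\mathcal O_3$ with its adjoint, which equals $(z\cdot q)^8\Pi_{33}(q^2)$. States of every spin contribute nonnegatively to its spectral density, so

$$
W_3\equiv N_3^2\sum_S|g_3|^2e^{-m_S^2/M^2}\le R_3\equiv\hat\Pi_{33}(M^2). \tag{8}
$$

Equations (7) and (8) are exact and contain no continuum threshold. For one narrow state and massless quarks they read

$$
|g_1|\le g_1^{\max}=\frac{40\sqrt{R_1}}{9m_S^2}\,e^{m_S^2/2M^2},\qquad
|g_3|\le g_3^{\max}=\frac{3\sqrt{R_3}}{10}\,e^{m_S^2/2M^2}. \tag{9}
$$

For a mass interval, the same expressions, maximized over the interval, bound $(\sum_S|g_n|^2)^{1/2}$.

## 3 Perturbative Calculations

We evaluate $R_1$ and $R_3$ with the operator product expansion (OPE) for massless quarks. The notation is

$$
a=\frac{\alpha_s(\mu)}{\pi},\quad \mathcal G=\langle\alpha_sG^2\rangle,\quad \mathcal Q=\alpha_s\langle\bar qq\rangle^2,\quad
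\ell=\gamma_E+\ln\frac{\mu^2}{M^2},\quad \ell'=\gamma_E+\ln\frac{\mu^2}{M'^2}.
$$

The correlator (6) is known at next-to-leading order [12,13]. In the form collected in Eq. (2) of Ref. [14],

$$
\begin{aligned}
\hat\Pi_s={}&\frac{\alpha_sM^6}{240\pi^3}\Big[1+a\Big(\frac{6979}{2160}+\frac{17}{72}(2\ell-3)\Big)\Big]
-\frac{\mathcal GM^2}{24\pi}\Big[1-a\Big(\frac{209}{72}+\frac{16}{9}\ell\Big)\Big]\\
&+\frac{4\pi\mathcal Q}{3}\Big[1-a\Big(\frac{37}{18}+\frac{89}{72}\ell\Big)\Big]+\frac{\langle g_s^3G^3\rangle}{192\pi^2},\\
\hat\Pi_v={}&\frac{\alpha_sM'^6}{120\pi^3}\Big[1+a\Big(\frac{1301}{240}+\frac{17}{72}(2\ell'-3)\Big)\Big]
+\frac{\mathcal GM'^2}{36\pi}\Big[1-a\Big(\frac{145}{72}+\frac{16}{9}\ell'\Big)\Big]\\
&-\frac{4\pi\mathcal Q}{9}\Big[1+a\Big(\frac1{108}-\frac{47}{72}\ell'\Big)\Big]-\frac{\langle g_s^3G^3\rangle}{192\pi^2}.
\end{aligned} \tag{10}
$$

The three-gluon condensate cancels in $R_1$. The dimension-eight terms listed in Ref. [14] are both negative, so dropping them weakens the bound.

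The relative normalization of Eqs. (5) and (10) is essential, and we check it with the conformal method of Ref. [17]. To order $\alpha_s$, the perturbative correlator of $\mathcal O_1(z)$ and $\mathcal O_1^\dagger(z')$ is proportional to

$$
\frac{H^2}{(x^2)^{4+\gamma_1}},\qquad H=z\cdot z'-\frac{2(z\cdot x)(z'\cdot x)}{x^2},\qquad\gamma_1=\frac{16a}{9}.
$$

The divergence is taken by $\partial^\mu[(1+z\cdot\partial_z)\partial_{z^\mu}-\tfrac12z_\mu\partial_z^2]$. Acting on $z$ gives $8\gamma_1(z'\cdot x)H/(x^2)^5$, and acting next on $z'$ gives $-72\gamma_1H/(x^2)^5$. At $z'=z$ this equals $\tfrac92\gamma_1\Box^2/(z\cdot\partial)^2$ applied to the original correlator.

By Eq. (4), the divergence of $\mathcal O_1$ is $24\,z\cdot J$ up to a phase. The free spectral density of $\mathcal O_1$ is $N_1/4\pi^2$. Therefore

$$
\rho_s+\rho_v=\frac{9\gamma_1}{2\cdot24^2}\frac{N_1}{4\pi^2}s^2=\frac{\alpha_ss^2}{160\pi^3},
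$$

which agrees with the densities $\alpha_ss^2/480\pi^3$ and $\alpha_ss^2/240\pi^3$ in Eq. (10).

We next calculate $R_3$ at leading order. Consider two vertices of the form (2), with polynomials $u(\xi)$ and $v(\xi)$ of equal parity. We first determine the form of the condensate terms and then fix their coefficients.

**Gluon condensate.** Factor the straight Wilson line out of each massless propagator in a constant field. The vacuum average of the remaining $G^2$ term of a propagator vanishes, which leaves two contributions.

- One field insertion on each propagator gives a multiple of $\int dx\,uv$.
- The Wilson lines close into a trapezoid whose flux is proportional to $\alpha+\beta$, where $\alpha z$ and $\beta z$ are the quark separations at the two vertices. These lengths act as derivatives of opposite sign on $u$ and $v$. The squared flux times the free loop thus gives a multiple of $\int dx\,x\bar x(u''v-2u'v'+uv'')$.

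The cross term between the flux and a field insertion vanishes by parity.

**Four-quark condensate.** A single hard line of length $y$ carries all the momentum, so only $\xi=\pm1$ contributes. By dimensional analysis, a term of degree $k$ in $\alpha$ and $\beta$ is proportional to $(z\cdot y)^{2+k}/(y^2)^{1+k}$. A tree propagator has at most two powers of $y^2$ in its denominator, so $k\le1$. Only $uv$ and $u'v+uv'$ at the endpoints can appear.

These terms are the same for a vector current with odd polynomials as for an axial current with even ones. For a hard quark line this follows from chiral symmetry. For a hard gluon in the gauge $z\cdot A=0$, both vertices couple to $\bar q_2\gamma_\mu T^aq_1$. They do so through $(z\cdot q)A^\mu+(q\cdot A)z^\mu$ and $\epsilon^{\mu\nu\rho\sigma}z_\nu q_\rho A_\sigma$, respectively, and both vectors have the square $(z\cdot q)^2A^2$.

The four coefficients are now fixed by the Chernyak–Zhitnitsky result [18] for the axial current with $u=\xi^n$, $v=1$ and even $n$:

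$$
\frac{3M^2}{4\pi^2(n+1)(n+3)}+\frac{\mathcal G}{12\pi M^2}+\frac{16\pi(11+4n)\mathcal Q}{81M^4}.
$$

With primes denoting $d/d\xi$, we find

$$
\begin{aligned}
\hat\Pi_{uv}={}&\frac{M^2}{4\pi^2}\int_0^1dx\,6x\bar x\,uv
+\frac{\mathcal G}{12\pi M^2}\int_0^1dx\,\big[uv+2x\bar x(u''v-2u'v'+uv'')\big]\\
&+\frac{16\pi\mathcal Q}{81M^4}\big[11uv+4(u'v+uv')\big]_{\xi=1}.
\end{aligned} \tag{11}
$$

The cases $n=0,2$ suffice for the matching, and Eq. (11) then reproduces all higher even $n$.

For $u=v=C_3^{3/2}=(35\xi^3-15\xi)/2$ we have

$$
\int dx\,u^2=10,\quad \int dx\,6x\bar x\,u'^2=135,\quad \int dx\,x\bar x\,uu''=0,\quad u(1)=10,\quad u'(1)=45 .
$$

Hence

$$
R_3=\frac{5M^2}{6\pi^2}-\frac{20\,\mathcal G}{3\pi M^2}+\frac{75200\pi\,\mathcal Q}{81M^4}. \tag{12}
$$

**Decay amplitudes.** Two amplitudes are free of QCD penguins by isospin and need no $B_s\to S$ form factor. They are that of $\bar B_s\to a_0^0\phi$ and

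$$
\mathcal A_{3/2}=\mathcal A(\bar B_s\to a_0^-K^{*+})+\sqrt2\,\mathcal A(\bar B_s\to a_0^0K^{*0}).
$$

Annihilation is OZI suppressed in the first and cancels in the second. At leading power in $1/m_b$, the emitted system enters only through Eq. (1), whatever its dominant Fock component [19]. The same holds for a multihadron system of small invariant mass [20].

We use the one-loop vertex kernel $g(x)$ and the spectator kernel $1/\bar x$ of QCD factorization [19]. The projections of $g(x)$ on $6x\bar xC_{1,3}^{3/2}$ are $\frac{11}2-3i\pi$ and $\frac{79}{36}-\frac{2i\pi}3$ [2]. For $(V-A)(V+A)$ operators the kernels are $-g(\bar x)$ and $-1/x$, up to an $x$-independent term.

By $G$ parity, $\Phi_{a_0}(\bar x)=-\Phi_{a_0}(x)$. All $x$-independent terms therefore drop out, including the tree-level one, and the two sets of kernels give identical integrals. Since $\int dx\,\Phi_{a_0}/\bar x=3(g_1+g_3)$, we obtain, up to overall phases,

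$$
\sqrt2\,\mathcal A(\bar B_s\to a_0^0\phi)=\frac{G_F}{\sqrt2}m_{B_s}^2\kappa_sT_\phi,\qquad
\mathcal A_{3/2}=\frac{G_F}{\sqrt2}m_{B_s}^2\kappa_dT_{K^*}, \tag{13}
$$

where

$$
\begin{gathered}
\kappa_s=V_{ub}V_{us}^*C_2-\tfrac32V_{tb}V_{ts}^*(C_8+C_{10}),\qquad\kappa_d=V_{ub}V_{ud}^*(C_1+C_2),\\
T_V=\frac{\alpha_s}{9\pi}A_0^{B_sV}(c_1g_1+c_3g_3),\qquad
\eta_V=\frac{4\pi^2f_{B_s}f_V\langle\bar y^{-1}\rangle_V}{m_{B_s}\lambda_{B_s}A_0^{B_sV}},\\
c_1=\tfrac{11}2-3i\pi+\eta_V,\qquad c_3=\tfrac{79}{36}-\tfrac{2i\pi}3+\eta_V .
\end{gathered} \tag{14}
$$

Here $A_0^{B_sV}$ is the form factor at $q^2=0$, while $1/\lambda_{B_s}$ and $\langle\bar y^{-1}\rangle_V$ are the inverse moments of the $B_s$ and vector LCDAs. We have dropped the electroweak penguins in $\kappa_d$, which amount to a few percent.

The rates are $\mathcal B=\tau_{B_s}|\mathcal A|^2/(16\pi m_{B_s})$. They are limited by

$$
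|c_1g_1+c_3g_3|\le|c_1|g_1^{\max}+|c_3|g_3^{\max}. \tag{15}
$$

By Minkowski's inequality, the same limit applies to the rate summed over a mass interval. The triangle inequality also gives, for $CP$-averaged rates,

$$
D\equiv\Big[\sqrt{2\mathcal B(B_s\to a_0^0\bar K^{*0})}-\sqrt{\mathcal B(B_s\to a_0^+K^{*-})}\Big]^2\le\frac{\tau_{B_s}|\mathcal A_{3/2}|^2}{16\pi m_{B_s}} . \tag{16}
$$

## 4 Numerical Results and Discussions

We set $\mu=2.1$ GeV and $\alpha_s=0.30$, and take $M^2=3.5$ GeV$^2$ and $M'^2=1.5$ GeV$^2$. Both Borel parameters lie inside the windows of Ref. [14], which are $0.08\le M^{-2}\le0.29$ and $0.4\le M'^{-2}\le1.0$ in GeV$^{-2}$. In GeV units, Eqs. (10) and (12) become

$$
R_1=2.62\times10^{-3}-0.0202\,\mathcal G+1.71\,\mathcal Q,\qquad
R_3=0.296-0.606\,\mathcal G+238\,\mathcal Q . \tag{17}
$$

We use two sets of condensates:

- The *central* set has $\mathcal G=0.07$ GeV$^4$ [12] and $\mathcal Q=1.8\times10^{-4}$ GeV$^6$ [14].
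- The *extreme* set is chosen to weaken the limits. It has no gluon condensate and the large value $\mathcal Q=5.8\times10^{-4}$ GeV$^6$ of Ref. [12]. Its results appear in parentheses.

For the central set, the terms of dimension 0, 4 and 6 in $R_1$ are $2.62$, $-1.41$ and $0.31$ in units of $10^{-3}$ GeV$^6$. The dropped dimension-eight term is about $-0.03$.

Table 1 lists the scenario inputs [3]. We evolve $g_1$ and $g_3$ from 1 to 2.1 GeV with the factors 0.85 and 0.73 implied by the values in Ref. [2]. For strange states, the mass term in Eq. (5) is given the sign most favorable to the scenario.

**Table 1.** Inputs at 1 GeV, and couplings and single-state limits at 2.1 GeV. Dimensionful entries are in GeV.

| State | $m_S$ | $\bar f_S$ | $B_1$ | $B_3$ | $\lvert g_1\rvert$ | $g_1^{\max}$ | $\lvert g_3\rvert$ | $g_3^{\max}$ |
|---|---|---|---|---|---|---|---|---|
| $a_0(980)$, S-I | 0.98 | 0.365 | −0.93 | 0.14 | 0.289 | 0.207 (0.319) | 0.037 | 0.187 (0.227) |
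| $a_0(1450)$, S-I | 1.47 | −0.280 | 0.89 | −1.38 | 0.212 | 0.109 (0.168) | 0.282 | 0.222 (0.269) |
| $a_0(1450)$, S-II | 1.47 | 0.460 | −0.58 | −0.49 | 0.227 | 0.109 (0.168) | 0.165 | 0.222 (0.269) |
| $\kappa(800)$, S-I | 0.80 | 0.340 | −0.92 | 0.15 | 0.266 | 0.32 (0.48) | 0.037 | 0.18 (0.22) |
| $K_0^*(1430)$, S-I | 1.43 | −0.300 | 0.58 | −1.20 | 0.148 | 0.13 (0.19) | 0.263 | 0.22 (0.26) |
| $K_0^*(1430)$, S-II | 1.43 | 0.445 | −0.57 | −0.42 | 0.216 | 0.13 (0.20) | 0.136 | 0.22 (0.26) |

In S-I, the light and heavy states must satisfy the inequality together. Table 2 gives these sums. It also shows $M^2=2.5$ GeV$^2$, where the test is stronger but lies outside the quoted window.

**Table 2.** The two sides of Eqs. (7) and (8). Positivity requires $W_n\le R_n$. The units are $10^{-3}$ GeV$^6$ for $n=1$ and GeV$^2$ for $n=3$.

| | $n=1$, $M^2=3.5$ | $n=1$, $M^2=2.5$ | $n=3$, $M^2=3.5$ |
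|---|---|---|---|
| $W_n$, isovector, S-I | 8.7 | 7.1 | 0.49 |
| $W_n$, isovector, S-II | 6.6 | 5.1 | 0.16 |
| $W_n$, strange, S-I | 3.1 | 2.6 | 0.44 |
| $W_n$, strange, S-II | 4.5 | 3.6 | 0.12 |
| Limit $R_n$ | 1.5 (3.6) | 0.77 (2.1) | 0.30 (0.43) |

At $M^2=3.5$ GeV$^2$, the isovector inputs exceed the limit $R_1$ by factors of 5.7 (2.4) in S-I and 4.3 (1.8) in S-II. They do so before any other state is counted. If the errors quoted in Ref. [3] are treated as independent, $\sqrt{W_1}$ must fall by 3.4 (2.1) errors in S-I and 2.2 (1.1) in S-II just to reach the limit. At that point the rest of the spectrum would have to contribute nothing.

The finite width does not remove the conflict. Moving the whole $a_0(1450)$ strength down by half a width, to 1.34 GeV, lowers its contribution by only 23%.

In the strange channel, the central limit is exceeded by factors of 2.1 and 3.0. This test is less firm, because $R_1$ is evaluated in the SU(3) limit and the extreme set accommodates $W_1$ in S-I.

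For $K_0^*(1430)$ with $\bar f_S=445$ MeV, the limit is $|\langle\xi\rangle|=\frac35|B_1|\le0.21\ (0.31)$ at 1 GeV. The recent sum-rule values $-0.261$ [7] and $-0.337$ [8], if read with this normalization and scale, exceed the central limit. The light-front value $-0.078$ [5], as quoted in Ref. [8], satisfies it.

These findings affect the proposed tests of the scenarios. If $g_1=g_3=0$ in Eq. (3), the two scenarios would give equal $CP$ asymmetries, and $K_0^*(1430)$ rates in the ratio $(445/300)^2=2.2$. Reference [4] finds a ratio of 18.6 for $B_s\to K_0^{*0}\bar K^{*0}$, and a change from $+52\%$ to $-93\%$ in the asymmetry of $B_s\to a_0^+(1450)K^{*-}$. Both the additional enhancement and the sign change thus come entirely from the twist-2 couplings, whose central values fail the positivity test.

For the decay rates we use the following inputs:

- From Ref. [4], the CKM elements, $\gamma=72.1^\circ$, $\tau_{B_s}=1.527$ ps, $f_{B_s}=0.23$ GeV, $f_\phi=0.215$ GeV and $f_{K^*}=0.220$ GeV. Its vector LCDAs give $\langle\bar y^{-1}\rangle_{\phi,K^*}\simeq3.4,\ 3.2$ at our scale.
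- $A_0^{B_s\phi}=0.389$ and $A_0^{B_sK^*}=0.314$ [21], and $\lambda_{B_s}=0.44$ GeV [22].
- $C_1=-0.295$, $C_2=1.137$ and $C_8+C_{10}=3.3\times10^{-3}$ [19].

Then $\eta_\phi=7.2$, $\eta_{K^*}=8.6$, $|\kappa_s|=1.01\times10^{-3}$ and $|\kappa_d|=2.96\times10^{-3}$. With $g_n^{\max}$ in GeV,

$$
\begin{aligned}
\mathcal B(B_s\to a_0\phi)&\le4.2\times10^{-9}\,(15.8\,g_1^{\max}+9.65\,g_3^{\max})^2,\\
D&\le4.7\times10^{-8}\,(17.0\,g_1^{\max}+11.0\,g_3^{\max})^2 .
\end{aligned} \tag{18}
$$

**Table 3.** Leading-order upper limits for any scalar structure, compared with the central values of Ref. [4], in units of $10^{-6}$.

| Observable | Upper limit | S-I [4] | S-II [4] |
|---|---|---|---|
| $\mathcal B(B_s\to a_0(980)\phi)$ | 0.11 (0.22) | 0.23 | no prediction |
| $\mathcal B(B_s\to a_0(1450)\phi)$ | 0.063 (0.12) | 0.42 | 0.14 |
| $D$ for $a_0(980)K^*$ | 1.5 (3.0) | 2.0 | no prediction |
| $D$ for $a_0(1450)K^*$ | 0.87 (1.6) | 3.8 | 1.1 |

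The limits for $a_0(980)$ include the four-quark case left open in Ref. [4]. A resonance also need not be separated from its background. Summing over all isovector $0^{++}$ states $X$ with $1.3<m_X<1.6$ GeV, the central set gives

$$
\sum_X\mathcal B(B_s\to X\phi)\le8\times10^{-8}. \tag{19}
$$

In Eq. (13), the weak phase of $B_s\to a_0\phi$ factors out. This followed from the antisymmetry of $\Phi_{a_0}$ alone, so it holds for the full Gegenbauer series. Including the mixing phase, with $\beta_s\simeq1.1^\circ$, we find at this order

$$
\mathcal A_{CP}^{\rm dir}=0,\qquad|\mathcal A_{CP}^{\rm mix}|=|\sin2\delta|\simeq0.86,\qquad
\delta=\arg\big[e^{i(\gamma-\beta_s)}+0.21\big]\simeq60^\circ . \tag{20}
$$

Here 0.21 is the ratio of the magnitudes of the two terms in $\kappa_s$. This result is consistent with the nearly universal direct asymmetry of about $-3\%$ in Ref. [4]. Corrections of order $\alpha_s^2$ involve the large coefficient $C_9$ and may shift $\delta$ noticeably.

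There are three kinds of limitations.

1. **Truncation of the OPE.** The inequalities are exact, but their numerical values have the usual accuracy of the OPE. Equation (12) omits the three-gluon condensate and radiative corrections, and the latter could be extracted from Ref. [23]. Our conclusion about the scenarios therefore rests on $R_1$ only.

2. **The decay kernels.** Table 3 omits power corrections and moments beyond $g_3$. Taking $\lambda_{B_s}=0.30$ GeV raises the limits by a factor of about 1.6. Evaluating the spectator term at 1 GeV, with $\alpha_s=0.47$, raises them by a factor of 2.3–2.8. The comparison with PQCD in Table 3 is thus only indicative. Table 2 is independent of these issues.

3. **Coverage.** We have not recalculated the penguin-dominated modes or those that need a $B_s\to S$ form factor. For them, Eq. (9) restricts the inputs of Eq. (3). Isoscalars mix with gluonic operators and are not treated.

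Finally, a limit can be obtained within PQCD itself. There the $a_0(1450)\phi$ amplitude depends only on $(g_1,g_3)$. At 1 GeV, any real pair is a linear combination of the S-I and S-II pairs, with coefficients

$$
w_{\rm I}=-1.42g_1+1.68g_3,\qquad w_{\rm II}=-2.43g_1-1.56g_3 .
$$

The central rates of Ref. [4] then imply $\sqrt{10^6\mathcal B}\le\sqrt{0.42}\,|w_{\rm I}|+\sqrt{0.14}\,|w_{\rm II}|$. The right side is convex, so it is largest at a corner of the allowed rectangle $|g_1|\le0.128$ GeV, $|g_3|\le0.304$ GeV. This gives $\mathcal B\le0.26\times10^{-6}$ with the PQCD kernels unchanged, which is again below the S-I value.

## 5 Summary

We have constrained $B_s\to VS$ decays without assuming a quark structure for the scalar. The equations of motion and spectral positivity bound the two twist-2 couplings on which the existing predictions depend. With the next-to-leading-order OPE, the central isovector inputs of both standard scenarios violate the bound, even when the gluon condensate is removed. The strange inputs violate it for central condensates. Predictions built on these inputs should therefore be revised before they are used to distinguish a ground state from an excited one.

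For $B_s\to a_0\phi$ and the isospin-$3/2$ part of $B_s\to a_0K^*$, we obtained leading-order upper limits that apply equally to two-quark states, four-quark states and the continuum. At this order the $CP$ asymmetries of $B_s\to a_0\phi$ need no hadronic input.
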